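\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\PC}{\mathbb{P}\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\h}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}

\title{Quasi-isometries and duality for projective filling currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the filling geodesic currents on a closed surface $S$ up to a multiplicative error in length that depends only on the genus. This gives coarse coordinates and a distance formula for Sapir's extension of the symmetrized Thurston metric to $\PC_{fill}(S)$. We deduce that the quasi-isometry type of $\PC_{fill}(S)$ determines the genus, and that every quasi-isometry agrees with a mapping class up to an error linear in the distance to the thick part. This error is sharp. In particular, $\PC_{fill}(S)$ has an order-reversing coarse involution, whose fixed set is a copy of the Teichm\"uller metric. Lastly, we show that the length-minimizing projection to Teichm\"uller space is not close to a nearest-point projection.
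\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq 2$. Bonahon \cite{Bon88} embedded its Teichm\"uller space $\T(S)$ in the space $\PC_{fill}(S)$ of projective filling currents. For a filling current $\mu$ and any current $\nu$, put
\[
 \Lambda(\mu,\nu)=\sup_\gamma\frac{i(\nu,\gamma)}{i(\mu,\gamma)},
\]
where $\gamma$ runs over all closed curves. Sapir \cite{Sap} showed that
\[
 d_{Th}(\mu,\nu)=\log\Lambda(\mu,\nu)+\log\Lambda(\nu,\mu)
\]
is a proper metric on $\PC_{fill}(S)$ that extends the symmetrized Thurston metric. She conjectured that the two spaces are not quasi-isometric, and asked how the length-minimizing projection of \cite{HS} relates to $d_{Th}$. Behind both problems is a more basic one: what does a filling current look like, up to bounded error? We begin by answering this. The symbols $\prec$, $\asymp$ and $O(1)$ refer to constants depending only on $g$.

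For each pants decomposition $\p$, fix a hyperbolic metric $X_\p$ in which all curves of $\p$ have length 1. Choose a figure-eight geodesic $e_Q$ in each pair of pants $Q$. A \textbf{side} $\sigma$ is a cuff of some $Q$, so each $\alpha\in\p$ has two sides. In a formula involving $\sigma$, the letters $Q$ and $\alpha$ denote its pair of pants and its curve. A closed geodesic not in $\p$ meets the collar of $\alpha$ in arcs. Each arc either crosses the collar with some \textbf{twist} $t\in\R$, or returns to the side it came from with some \textbf{winding} $n\geq0$ (see Section \ref{sec:arcs}).

A \textbf{system of weights} $D$ on $\p$ consists of numbers $0<\ell_\alpha\leq W_\alpha$ and $\tau_\alpha\in\R$ for each curve, a number $s_Q$ for each pair of pants, and a function $F_\sigma$ on $[1,\infty)$ for each side. We require that $F_\sigma(n)$ is nondecreasing, that $F_\sigma(n)/n$ is nonincreasing, and that
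\[
 F_\sigma(1)=s_Q,\qquad n\ell_\alpha\leq F_\sigma(n)\leq\max(W_\alpha,n\ell_\alpha).
\]
In particular $\ell_\alpha\leq s_Q\leq W_\alpha$. We set $F_\sigma(n)=s_Q$ for $n<1$. Define $L_D(\alpha)=\ell_\alpha$ for $\alpha\in\p$. For any other closed curve $\gamma$, define
\[
 L_D(\gamma)=\sum_Q s_Q\, i(\gamma,e_Q)+\sum_{\text{crossing arcs}}\big(W_\alpha+\ell_\alpha|t-\tau_\alpha|\big)+\sum_{\text{returning arcs}}F_\sigma(n).
\]

\begin{theorem}\label{thm:model}
For every filling current $\mu$, there are a pants decomposition $\p$ and a system of weights $D$ on $\p$ so that $i(\mu,\gamma)\asymp L_D(\gamma)$ for all closed curves $\gamma$. Conversely, for every $\p$ and $D$ there is a filling current $\mu_D$ with $i(\mu_D,\gamma)\asymp L_D(\gamma)$ for all $\gamma$.
\end{theorem}

This leads to a formula for $d_{Th}$ with bounded additive error (Corollary \ref{cor:distance}).

\subsection{Quasi-isometries of $\PC_{fill}(S)$}
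Let $\Mod^\pm(S)$ be the extended mapping class group. Its center is trivial for $g\geq3$, and is generated by the hyperelliptic involution for $g=2$. Fix $X_0\in\T(S)$, and let $\depth(\mu)$ be the distance from $\mu$ to the orbit $\Mod^\pm(S)\cdot X_0$. We think of this orbit as the thick part.

\begin{theorem}\label{thm:rigid}
If $\PC_{fill}(S)$ and $\PC_{fill}(S')$ are quasi-isometric, then $S$ and $S'$ have the same genus. For every quasi-isometry $\phi$ of $\PC_{fill}(S)$, there is an $f\in\Mod^\pm(S)$, unique modulo the center, so that
\[
 d_{Th}(\phi(\mu),f\mu)\leq K\,(1+\depth(\mu))\quad\text{for all }\mu .
\]
Here $K$ depends only on $S$, $X_0$ and the quasi-isometry constants.
\end{theorem}

The proof recognizes the thick part as the place where balls can be covered by boundedly many smaller balls. Sapir's conjecture is a by-product.

\begin{cor}\label{cor:conj}
$\PC_{fill}(S)$ is not quasi-isometric to $(\T(S),d_{Th})$.
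\end{cor}

One might expect the error in Theorem \ref{thm:rigid} to be bounded, as it is for the Teichm\"uller metric $d_T$ \cite{EMR,Bow}. It is not, because the cone $\C_{fill}(S)$ of filling currents has a hidden symmetry. We write $\mu\asymp\nu$ if $i(\mu,\gamma)\asymp i(\nu,\gamma)$ for all $\gamma$, and $\Ext_X$ for extremal length.

\begin{theorem}\label{thm:dual}
There is a map $\mu\mapsto\mu^*$ from $\C_{fill}(S)$ to itself with the following properties.
\begin{enumerate}
\item For all $\mu,\nu$ and all $f\in\Mod^\pm(S)$,
\[
 \Lambda(\mu^*,\nu^*)\asymp\Lambda(\nu,\mu),\qquad \mu^{**}\asymp\mu,\qquad (f\mu)^*\asymp f(\mu^*).
\]
In particular, $d_{Th}(\mu^*,\nu^*)=d_{Th}(\mu,\nu)+O(1)$.
\item There is a map $j:\T(S)\to\C_{fill}(S)$ with $i(j(X),\gamma)^2\asymp\Ext_X(\gamma)$ for all simple closed curves $\gamma$, so that
\begin{align*}
 d_{Th}(j(X),j(Y))&=2\,d_T(X,Y)+O(1),\\
 d_{Th}(\mu,\mu^*)&=2\,d_{Th}\big(\mu,j(\T(S))\big)+O(1).
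\end{align*}
\end{enumerate}
\end{theorem}

So $\PC_{fill}(S)$ contains the Teichm\"uller metric as well as the Thurston metric, and the former is the mirror of a coarse reflection.

Theorem \ref{thm:rigid} gives a homomorphism from the quasi-isometry group of $\PC_{fill}(S)$ onto $\Mod^\pm(S)$ modulo its center. Its kernel is very large.

\begin{theorem}\label{thm:flex}
This kernel contains the involution $*$, and a copy of the group of increasing bi-Lipschitz homeomorphisms of $[0,1]$. For $\phi=*$, and for each nontrivial $\phi$ in this copy, there are $c>0$ and points $\mu$ of arbitrarily large depth with $d_{Th}(\phi(\mu),\mu)\geq c\depth(\mu)$. Moreover, $*$ is not at bounded distance from any mapping class.
\end{theorem}

We do not determine the whole kernel, and we leave the following open.

\begin{ques}
Suppose a quasi-isometry preserves $d_{Th}$ up to an additive constant. Is it at bounded distance from a mapping class, or from a mapping class composed with $*$?
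\end{ques}

\subsection{The length-minimizing projection}
Hensel and Sapir \cite{HS} proved that $Y\mapsto i(\mu,Y)$ has a unique minimum $\pr(\mu)\in\T(S)$, and that $\pr$ fixes $\T(S)$. Sapir \cite{Sap} asked whether $\pr$ is close to a nearest-point projection. The answer is no.

\begin{theorem}\label{thm:proj}
There are $\mu_n\in\PC_{fill}(S)$ and $X_n\in\T(S)$ with $d_{Th}(\mu_n,X_n)\to0$ and $d_{Th}(\pr(\mu_n),X_n)\to\infty$. So $\pr$ is not coarsely Lipschitz, and is not at bounded distance from any nearest-point projection.
\end{theorem}

\subsection{Connection to earlier work}
Theorem \ref{thm:model} is modeled on the length estimates for simple curves of Minsky \cite{Min96} and Rafi \cite{Raf07}. Corollary \ref{cor:distance} is modeled on the candidate curves of Lenzhen, Rafi and Tao \cite{LRT}. For currents, the closest result is Sapir's comparison theorem \cite{SapComp}, which estimates $i(\mu,\gamma)$ when $\gamma$ is simple and lies in one thick component of $\pr(\mu)$. Martone and Zhang \cite{MZ} bound lengths from below using a short pants decomposition. The new features here are a two-sided estimate for all closed curves, the functions $F_\sigma$, and the converse. The pigeonhole argument in Proposition \ref{prop:adapted} adapts one in \cite{Raf07,SapComp}.

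Passing to the thick part is the strategy of \cite{Sch,EMR,Bow}, although our way of recognizing it is different. We then rely on the rigidity of mapping class groups \cite{BKMM,Ham}. We are also aware of work of Jyothis and Mart\'inez-Granado on horofunctions and isometries for an asymmetric version of $d_{Th}$, which we do not use. The involution $*$ is a coarse analogue of Vinberg's involution of a symmetric cone, which is the source of non-projective isometries of Hilbert metrics \cite{Wal}.

\subsection{Organization of the paper}
Section \ref{sec:back} contains background. We prove Theorem \ref{thm:model} and the distance formula in Sections \ref{sec:arcs} through \ref{sec:model}, and Theorem \ref{thm:dual} in Sections \ref{sec:dual} and \ref{sec:mirror}. Theorem \ref{thm:rigid} and Corollary \ref{cor:conj} are proved in Section \ref{sec:rigid}, and Theorem \ref{thm:flex} in Section \ref{sec:flex}. Section \ref{sec:proj} proves Theorem \ref{thm:proj}, and is independent of the rest.

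\section{Background}\label{sec:back}

A geodesic current is a $\pi_1(S)$-invariant Radon measure on the space of geodesics in $\h$. A closed curve will mean a primitive closed geodesic, and a \textbf{multicurve} is a finite sum of closed curves with nonnegative weights. By \cite{Bon88}, multicurves are dense in the space of currents, the space of projective currents is compact, and the intersection form is continuous. A current is \textbf{filling} if it has positive intersection with every nonzero current. By compactness, a filling current has only finitely many closed curves below any given length. Also, for each filling $\mu$ there is a filling multicurve $\mu'$ with $\Lambda(\mu,\mu'),\Lambda(\mu',\mu)\leq2$.

The metric $d_{Th}$ is proper and $\Mod^\pm(S)$-invariant \cite{Sap}. Only finitely many mapping classes move $X_0$ by less than a given amount. On $\T(S)$, both summands of $d_{Th}$ are nonnegative \cite{Thu}.

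The metric is also geodesic. Indeed, let $a$ and $b$ be the infimum and supremum of $i(\nu,\gamma)/i(\mu,\gamma)$. For $0\leq s<t$,
\[
 d_{Th}(\mu+s\nu,\mu+t\nu)=\log\frac{1+tb}{1+ta}-\log\frac{1+sb}{1+sa},
\]
so the straight segment from $\mu$ to $\nu$ is a geodesic.

We will use the pseudo-metric of \cite{BIPP}. For a geodesic $c\subset\h$, let $\chi_c$ equal $\pm1$ on its two sides and $0$ on $c$. Put
\[
 d_\mu(x,y)=\tfrac12\int|\chi_c(x)-\chi_c(y)|\,d\mu(c).
\]
This is additive along geodesics. For $a\in\pi_1(S)$ we have $d_\mu(x,ax)\geq i(\mu,a)$, with equality on the axis of $a$. So piecewise geodesic paths on $S$ have a \textbf{$\mu$-length}, and the $\mu$-length of a loop is at least the intersection number of $\mu$ with its homotopy class.

\subsection{Notation}
We write $A\prec B$ if $A\leq cB$ for a constant $c$ depending only on $g$ (and, where depth is involved, on $X_0$). We write $A\asymp B$ if $A\prec B\prec A$, and $\mu\asymp L_D$ if $i(\mu,\gamma)\asymp L_D(\gamma)$ for all $\gamma$. A sum over the arcs of a multicurve counts each arc with the weight of its curve.

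\section{Arcs in collars}\label{sec:arcs}

Fix $\p$ and work in $X_\p$. All of its pairs of pants are isometric, and its injectivity radius is bounded below. Fix $r_0\in(0,\frac12)$ so small that the open $r_0$-neighborhoods of the curves in $\p$ miss the figure-eight geodesics of every $Q$. We call these neighborhoods the \textbf{collars}, and what remains of $Q$ its \textbf{core}. By the collar lemma, distinct lifts of collars are at distance at least 1. Also, a simple closed geodesic disjoint from $\alpha$ misses the collar of $\alpha$.

An \textbf{arc} of a closed curve $\gamma\notin\p$ is a maximal segment of $\gamma$ in a collar. Lift it to the convex strip around a lift $\tilde\alpha\cong\R$, on which $\alpha$ acts as translation by 1. Project its endpoints to $\tilde\alpha$. If the arc crosses the strip, its twist $t$ is the signed difference of the projections. If it returns, its winding $n$ is the distance between them.

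For a multicurve $\nu$, let $s_Q(\nu)=i(\nu,e_Q)$ and let $w_\alpha(\nu)$ be the weight of $\alpha$ in $\nu$. Let $Q,Q'$ be the pairs of pants on the two sides of $\alpha$, which may be equal. Summing over the arcs of $\nu$, define
\begin{align*}
 F^\nu_\sigma(n)&=s_Q(\nu)+n\,i(\nu,\alpha)+\sum_{\text{returning to }\sigma}\min(n,n'),\\
 G^\nu_\alpha(t)&=s_Q(\nu)+s_{Q'}(\nu)+w_\alpha(\nu)+\sum_{\substack{\text{returning to}\\ \text{a side of }\alpha}}n'+\sum_{\text{crossing }\alpha}|t-t'|,
\end{align*}
where $n'$ and $t'$ are the winding and twist of the arc. For a closed curve $\gamma\notin\p$, summing now over the arcs of $\gamma$, put
\[
 B(\nu,\gamma)=\sum_Qs_Q(\nu)s_Q(\gamma)+\sum_{\text{crossing arcs}}G^\nu_\alpha(t)+\sum_{\text{returning arcs}}F^\nu_\sigma(n).
\]

\begin{lem}\label{lem:count}
Let $\gamma,\gamma'\notin\p$ be closed curves, and let $\nu$ be a multicurve.
\begin{enumerate}
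\item The length of $\gamma$ in the core of $Q$ is $\asymp s_Q(\gamma)$. The number of arcs of $\gamma$ that end on this core is $\prec s_Q(\gamma)$.
\item Up to an error $O\big(\sum_Qs_Q(\gamma)s_Q(\gamma')\big)$, the number $i(\gamma,\gamma')$ is a sum over pairs of arcs in a common collar. Two crossing arcs contribute $|t-t'|$, a crossing and a returning arc contribute $n$, and two arcs returning to the same side contribute $2\min(n,n')$.
\item $i(\nu,\gamma)\prec B(\nu,\gamma)\prec i(\nu,\gamma)+\sum_Qs_Q(\nu)s_Q(\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m_Q(\gamma)$ be the length of $\gamma$ in the core. Each maximal segment of $\gamma$ in the core has length at least 1. So at most $2m_Q(\gamma)$ arcs end there. Cutting into segments shorter than the injectivity radius, we see that $\gamma$ and $\gamma'$ cross $O(m_Q(\gamma)m_Q(\gamma'))$ times in the core. As $e_Q$ lies in the core, $s_Q(\gamma)\prec m_Q(\gamma)$.

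For the reverse bound we may assume $\gamma\neq e_Q$. The curve $e_Q$ cuts $Q$ into three annuli, each lying within bounded distance of a cuff. Every maximal segment of $\gamma$ in one of these annuli has an end on $e_Q$, so there are at most $2s_Q(\gamma)$ such segments. A geodesic in $\h$ spends a bounded time at distances in $[r_0,R]$ from another geodesic, for fixed $R$. So each segment has bounded length in the core. This proves (1).

Two geodesic arcs in the strip cross exactly when their endpoints link. Counting the integer translates of one that link with the other gives the numbers in (2), with error at most 2. Arcs returning to opposite sides are disjoint. By (1), the sum of these errors and the crossings in the cores are both $O(\sum s_Q(\gamma)s_Q(\gamma'))$. This proves (2).

Part (3) follows by linearity, since $\alpha$ meets each crossing arc once and misses the returning arcs. The terms $s_Q(\nu)$ inside $F^\nu$ and $G^\nu$ add up to $O(\sum s_Q(\nu)s_Q(\gamma))$ by (1).
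\end{proof}

By (1), $i(\nu,\alpha)\prec s_Q(\nu)$, and $F^\nu_\sigma(n)\asymp s_Q(\nu)$ for bounded $n$. Changing $n$ or $t$ by $O(1)$ changes $F^\nu_\sigma(n)$ or $G^\nu_\alpha(t)$ by a bounded factor.

\begin{lem}\label{lem:simple}
Suppose $\gamma$ has at most one self-intersection. Let $\epsilon(\gamma)=0$ if $\gamma$ is simple, and $\epsilon(\gamma)=1$ otherwise. Then all windings of $\gamma$ are at most 2, and $s_Q(\gamma)\prec i(\gamma,\partial Q)+\epsilon(\gamma)$.
\end{lem}

\begin{proof}
An arc of winding greater than 2 crosses itself at least twice. If $\gamma\subset Q$, then it is a cuff or a figure eight. Otherwise it meets $Q$ in at most $i(\gamma,\partial Q)$ essential paths, each with at most one self-intersection. There are only finitely many homotopy classes of these, so each crosses $e_Q$ a bounded number of times.
\end{proof}

We now describe the curves that detect the weights. A \textbf{transversal} to $\alpha$ is a simple closed curve that misses the other curves of $\p$ and crosses $\alpha$ minimally, that is, once or twice. If it has two crossing arcs, their twists differ by at most 1.

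Let $\beta$ be a transversal, and let $t_k$ be a twist of its image $T^k_\alpha\beta$ under a power of the Dehn twist. We have $i(T^k_\alpha\beta,T_\alpha^{l}\beta)=|k-l|\,i(\alpha,\beta)^2$ by \cite[Proposition 3.2]{FM}. Lemmas \ref{lem:count}(2) and \ref{lem:simple} then give $|t_k-t_l|=|k-l|+O(1)$. So the $t_k$ are coarsely dense in $\R$. For each $t$, choose a transversal $\beta_\alpha(t)$ whose twists are $t+O(1)$.

Given a side $\sigma$, write $\pi_1(Q)=\langle a,b\rangle$, where $a$, $b$ and $ab$ are the cuffs and $a$ is $\sigma$. For each integer $k\geq1$, let $e_\sigma(k)$ be the curve $a^kb^{-1}$. We arrange that $e_Q=e_\sigma(1)$ for one side $\sigma$ of $Q$.

\begin{lem}\label{lem:wind}
\begin{enumerate}
\item Let $e=e_{\sigma'}(k)$ be defined from any pants decomposition $\p'$. In $X_\p$, the curve $e$ has at most one returning arc of winding greater than 2. If there is one, then its winding is at most $k+1$, and it returns to $\sigma'$, which must also be a side for $\p$.
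\item For a side $\sigma$ of $\p$, we have $s_Q(e_\sigma(k))\asymp1$. When $k$ is large, $e_\sigma(k)$ has an arc returning to $\sigma$ with winding $k+O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Realize the pair of pants $Q'\supset e$ with geodesic boundary in $X_\p$. Suppose $e$ has an arc of winding $n>2$ returning to a side $\sigma$ of $\alpha$. This arc meets every arc that crosses the collar, and $e$ misses $\partial Q'$. So $\partial Q'$ does not cross $\alpha$. Hence the half-collar at $\sigma$ lies in $Q'$, and $\sigma$ is a cuff of $Q'$.

The three seams of $Q'$ cut it into two hexagons. Label them $x,y,z$, where $y$ and $z$ end on $\sigma'$. With suitable labels, $e$ crosses the seams in the cyclic order $(yz)^kxz$. Two seams end on $\sigma$, with feet at distance $\frac12$. Our arc crosses them alternately, at least $\max(4,2n-1)$ times in a row.

But the cyclic word has at most one maximal alternating subword of length at least 4, namely $z(yz)^k$. Such a subword determines a lift of a cuff, and a geodesic meets the strip around this lift in a single arc. So the arc is unique, $\sigma=\sigma'$, and $2n-1\leq2k+1$. This proves (1).

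If $\p'=\p$, then the seams have bounded length. A lift of $e$ crosses $2k+1$ consecutive lifts of seams perpendicular to $\tilde\alpha$, so it stays within bounded distance of $\tilde\alpha$ for length $k-O(1)$. All but a bounded part of this segment lies in the strip. The total length of $e$ is at most $k+O(1)$, so its length in the core is $O(1)$. This length is also at least 1, and (2) follows from Lemma \ref{lem:count}(1).
\end{proof}

These two lemmas give, for every multicurve $\nu$ and all weights $D$,
\begin{equation}\label{eq:test}
\begin{aligned}
 B(\nu,e_\sigma(k))&\asymp F^\nu_\sigma(k),& B(\nu,\beta_\alpha(t))&\asymp G^\nu_\alpha(t),\\
 L_D(e_\sigma(k))&\asymp F_\sigma(k),& L_D(\beta_\alpha(t))&\asymp W_\alpha+\ell_\alpha|t-\tau_\alpha|.
\end{aligned}
\end{equation}

\section{Adapted pants decompositions}\label{sec:adapted}

We now find a pants decomposition for which the error term in Lemma \ref{lem:count}(3) is harmless. We say a curve \textbf{meets} $Q$ if it meets its interior.

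\begin{lem}\label{lem:greedy}
Every filling current $\mu$ has a pants decomposition so that, for each pair of pants $Q$ and each closed curve $\gamma$ meeting $Q$, we have $i(\mu,e_Q)\prec i(\mu,\gamma)$.
\end{lem}

\begin{proof}
Work in any hyperbolic metric. Let $G$ be a finite union of closed geodesics. Each component of $G$ is either a simple closed geodesic, or fills an open subsurface with geodesic boundary and carries its fundamental group. Let $\Sigma(G)$ be the union of these simple geodesics and the closures of these subsurfaces. Let $A(G)$ be the set of these simple geodesics and boundary curves. Each curve of $A(G)$ is homotopic to a boundary component of a regular neighborhood of $G$.

Start with $G_0=\emptyset$. As long as $\Sigma(G_{k-1})\neq S$, let $\gamma_k$ be a $\mu$-shortest closed curve not contained in $\Sigma(G_{k-1})$. Put $G_k=G_{k-1}\cup\gamma_k$ and $r_k=i(\mu,\gamma_k)$. The $r_k$ are nondecreasing. At each step, either the area of $\Sigma(G_k)$ grows by at least $2\pi$, or $\gamma_k$ is simple and disjoint from the earlier curves. So there are at most $5g-5$ steps. Therefore $G_k$, and each curve of $A(G_k)$, has $\mu$-length $\prec r_k$.

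As the $G_k$ are nested, no two curves of $A=\bigcup_kA(G_k)$ cross. Let $Y$ be a component of $S\setminus A$, and let $k$ be least with $Y\subset\Sigma(G_k)$. Then $Y$ is disjoint from $\Sigma(G_{k-1})$. So every closed curve meeting $Y$ has $\mu$-length at least $r_k$. It remains to decompose $Y$ into pairs of pants whose figure eights have $\mu$-length $\prec r_k$.

The subsurface $Y$ lies in a subsurface $Z$ filled by a component $G'$ of $G_k$. A curve of $\partial Y$ that belongs to $A(G_l)$ with $l>k$ does not cross $G'$, so it lies in $\partial Z$. Thus all of $\partial Y$ comes from the first $k$ steps. So the graph $H=(G'\cap Y)\cup\partial Y$, in the compact surface $\bar Y$, has total $\mu$-length $\prec r_k$.

Some component $H_0$ of $H$ carries $\pi_1(Y)$. To see this, take convex lifts $\tilde Y\subset\tilde Z$ of the compact surfaces to $\h$. The lift of $G'$ to $\tilde Z$ is connected. Its image under the nearest-point retraction to $\tilde Y$ is connected, $\pi_1(Y)$-invariant, and contained in the preimage of $H$.

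Collapse a maximal tree in $H_0$. This gives simple loops, disjoint except at a base point, which generate $\pi_1(Y)$. Each is represented by a loop in $H_0$ of $\mu$-length $\prec r_k$. Discard trivial loops and repeated homotopy classes. Up to homeomorphism, there are only finitely many such systems of loops. So $Y$ has a pants decomposition all of whose figure eights are words of bounded length in these loops, as needed.
\end{proof}

\begin{prop}\label{prop:adapted}
For the pants decomposition of Lemma \ref{lem:greedy}, and for all $Q$ and $\gamma$,
\[
 i(\mu,e_Q)\,i(\gamma,e_Q)\prec i(\mu,\gamma).
\]
\end{prop}

\begin{proof}
Work in $X_\p$. Orient $e=e_Q$ and put $s=i(\mu,e)$. Let $K$ be an integer so that every curve crossing $e$ has $\mu$-length at least $s/K$. Cut the parameter circle of $e$ into at most $2K+1$ intervals, so that any two points of one interval are joined in it by a path of $\mu$-length at most $s/2K$.

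There is a universal bound $c$ on the size of a family of pairwise crossing lifts of $e$. Indeed, the other lifts cross a given one at a fixed angle, twice per period. Two of them can cross each other only if these crossing points are a bounded distance apart.

List in order the lifts of $e$ that cross a lift $\tilde\gamma$. There are $i(\gamma,e)$ of them per period. Let $N=2(2K+1)c+1$. Among any $N$ consecutive lifts, more than $c$ are crossed in the same direction and in the same interval of $e$. Two of these, $e_1$ and $e_2$, are disjoint. Let $p_1,p_2\in\tilde\gamma$ be their crossing points.

There is an $a\in\pi_1(S)$ that takes $e_1$ to $e_2$, preserving their orientations, with $d_\mu(ap_1,p_2)\leq s/2K$. Since the crossing directions agree, $a$ maps one half-plane bounded by $e_1$ strictly into itself. So the axis of $a$ crosses $e_1$, and
\[
 s/K\leq i(\mu,a)\leq d_\mu(p_1,ap_1)\leq d_\mu(p_1,p_2)+s/2K .
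\]
Thus each block of $N$ consecutive crossings spans $\mu$-length at least $s/2K$ along $\tilde\gamma$. Summing over many periods gives $i(\mu,\gamma)\geq s\,i(\gamma,e)/2KN$.
\end{proof}

\section{The length and distance formulas}\label{sec:model}

\begin{proof}[Proof of Theorem \ref{thm:model}]
We may assume $\mu$ is a multicurve. Take $\p$ from Lemma \ref{lem:greedy}. By Lemma \ref{lem:count}(3) and Proposition \ref{prop:adapted}, $i(\mu,\gamma)\asymp B(\mu,\gamma)$ for $\gamma\notin\p$.

Put $\ell_\alpha=i(\mu,\alpha)$. Let $\tau_\alpha$ be a weighted median of the twists of the arcs of $\mu$ that cross $\alpha$. Then $G^\mu_\alpha$ is minimal at $\tau_\alpha$, and
\[
 \tfrac12\ell_\alpha|t-\tau_\alpha|\leq G^\mu_\alpha(t)\leq G^\mu_\alpha(\tau_\alpha)+\ell_\alpha|t-\tau_\alpha|.
\]
Choose $c\asymp1$ with $F^\mu_\sigma(1)\leq c\,s_Q(\mu)$ for all $\sigma$. Put $s_Q=c\,s_Q(\mu)$, $W_\alpha=c\,G^\mu_\alpha(\tau_\alpha)$, and
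\[
 F_\sigma(n)=\min\big\{\max(s_Q,F^\mu_\sigma(n)),\ \max(W_\alpha,n\ell_\alpha)\big\}.
\]
The function $F^\mu_\sigma$ is concave and increasing, and it lies between $n\ell_\alpha$ and $W_\alpha+n\ell_\alpha$. So this is a system of weights $D$. It satisfies $F_\sigma\asymp F^\mu_\sigma$ and $W_\alpha+\ell_\alpha|t-\tau_\alpha|\asymp G^\mu_\alpha(t)$. Hence $\mu\asymp L_D$.

Conversely, let $D$ be given. On the nonnegative integers, let $\bar F(0)=0$ and $\bar F(n)=\min(F_\sigma(n),W_\alpha)$ for $n\geq1$. Let $\Phi_\sigma$ be the least concave majorant of $\bar F$. Since $\bar F(n)\leq\bar F(k)(1+n/k)$ for all $k\geq1$, we have $\bar F\leq\Phi_\sigma\leq2\bar F$. Also $\Phi_\sigma(n)=W_\alpha$ for large $n$.

The numbers $w_{\sigma,k}=2\Phi_\sigma(k)-\Phi_\sigma(k-1)-\Phi_\sigma(k+1)$ are nonnegative, and all but finitely many vanish. Summation by parts gives
\[
 \sum_kw_{\sigma,k}\min(n,k)=\Phi_\sigma(n),\qquad\sum_kw_{\sigma,k}\leq2s_Q,\qquad\sum_kk\,w_{\sigma,k}=W_\alpha .
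\]
Define
\begin{equation}\label{eq:muD}
 \mu_D=\sum_\alpha\big(W_\alpha\,\alpha+\ell_\alpha\,\beta_\alpha(\tau_\alpha)\big)+\sum_Qs_Q\,e_Q+\sum_{\sigma,k}w_{\sigma,k}\,e_\sigma(k).
\end{equation}
This is filling, since it contains a pants decomposition with transversals. By Lemmas \ref{lem:simple} and \ref{lem:wind}, and because $\ell_\alpha\leq s_Q\leq W_\alpha$,
\begin{gather*}
 i(\mu_D,\alpha)\asymp\ell_\alpha,\qquad s_Q(\mu_D)\asymp s_Q,\qquad G^{\mu_D}_\alpha(t)\asymp W_\alpha+\ell_\alpha|t-\tau_\alpha|,\\
 F^{\mu_D}_\sigma(n)\asymp s_Q+n\ell_\alpha+\Phi_\sigma(n)\asymp F_\sigma(n).
\end{gather*}
So $B(\mu_D,\gamma)\asymp L_D(\gamma)$. Finally, $\mu_D$ contains $s_Qe_Q$, so $s_Q(\mu_D)s_Q(\gamma)\prec i(\mu_D,\gamma)$. Lemma \ref{lem:count}(3) now gives $\mu_D\asymp L_D$.
\end{proof}

The \textbf{test curves} of $D$ are the curves $\alpha\in\p$, the transversals $\beta_\alpha(\tau_\alpha)$, and the curves $e_\sigma(k)$. For a multicurve $\nu$, put
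\[
 N_D(\nu)=\sup\left\{\frac{s_Q(\nu)}{s_Q},\ \frac{i(\nu,\alpha)}{\ell_\alpha},\ \frac{G^\nu_\alpha(\tau_\alpha)}{W_\alpha},\ \frac{F^\nu_\sigma(n)}{F_\sigma(n)}\right\},
\]
with the supremum taken over all $Q$, $\alpha$, $\sigma$ and $n\geq1$.

\begin{lem}\label{lem:candidates}
If $\mu\asymp L_D$ and $\nu$ is a multicurve, then
\[
 \Lambda(\mu,\nu)\asymp N_D(\nu)\asymp\sup_e\frac{i(\nu,e)}{i(\mu,e)},
\]
where $e$ runs over the test curves of $D$.
\end{lem}

\begin{proof}
Call the last supremum $\lambda$, so $\lambda\leq\Lambda(\mu,\nu)$. Testing on $\alpha$ and $e_Q$ gives $i(\nu,\alpha)\prec\lambda\ell_\alpha$ and $s_Q(\nu)\prec\lambda s_Q$. By Lemma \ref{lem:count}(3) and \eqref{eq:test},
\begin{gather*}
 F^\nu_\sigma(k)\prec i(\nu,e_\sigma(k))+s_Q(\nu)\prec\lambda F_\sigma(k),\\
 G^\nu_\alpha(\tau_\alpha)\prec i(\nu,\beta_\alpha(\tau_\alpha))+s_Q(\nu)+s_{Q'}(\nu)\prec\lambda W_\alpha .
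\end{gather*}
So $N_D(\nu)\prec\lambda$. Next, $G^\nu_\alpha(t)\leq G^\nu_\alpha(\tau_\alpha)+i(\nu,\alpha)|t-\tau_\alpha|$. Comparing term by term gives $i(\nu,\gamma)\prec B(\nu,\gamma)\prec N_D(\nu)L_D(\gamma)$ for $\gamma\notin\p$. The curves of $\p$ are covered by the definition of $N_D$. Thus $\Lambda(\mu,\nu)\prec N_D(\nu)$.
\end{proof}

\begin{cor}\label{cor:distance}
Let $\mu\asymp L_D$ and $\mu'\asymp L_{D'}$.
\begin{enumerate}
\item With $e$ and $e'$ running over the test curves of $D$ and $D'$,
\[
 d_{Th}(\mu,\mu')=\log\sup_e\frac{i(\mu',e)}{i(\mu,e)}+\log\sup_{e'}\frac{i(\mu,e')}{i(\mu',e')}+O(1).
\]
In fact, the first supremum is $\asymp\Lambda(\mu,\mu')$.
\item If $D$ and $D'$ are weights on the same pants decomposition, then
\[
 \Lambda(\mu,\mu')\asymp\sup_{\alpha,\sigma,n}\left\{\frac{F'_\sigma(n)}{F_\sigma(n)},\ \frac{W'_\alpha+\ell'_\alpha|\tau_\alpha-\tau'_\alpha|}{W_\alpha}\right\}.
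\]
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:candidates} to $\mu_{D'}$, and use \eqref{eq:test}. Note that $s'_Q/s_Q$ and $\ell'_\alpha/\ell_\alpha$ are the values of $F'_\sigma/F_\sigma$ at $n=1$ and at large $n$.
\end{proof}

\section{Duality}\label{sec:dual}

Define the \textbf{dual} of a system of weights $D$ by
\[
 \ell^*_\alpha=\frac1{W_\alpha},\quad W^*_\alpha=\frac1{\ell_\alpha},\quad\tau^*_\alpha=\tau_\alpha,\quad s^*_Q=\frac1{s_Q},\quad F^*_\sigma(n)=\frac{n}{\min(F_\sigma(n),W_\alpha)}.
\]
Thus $F^*_\sigma(n)=n/F_\sigma(n)$ for $1\leq n\leq W_\alpha/\ell_\alpha$. For larger $n$, we have $F_\sigma(n)=n\ell_\alpha$ and $F_\sigma^*(n)=n\ell_\alpha^*$. It follows that $D^*$ is a system of weights, and that $D^{**}=D$.

For each filling $\mu$, choose $D$ with $\mu\asymp L_D$, and set $\mu^*=\mu_{D^*}$. To compare the duals of currents with different pants decompositions, we need an intrinsic description of $\mu^*$.

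\begin{lem}\label{lem:polar}
If $\mu\asymp L_D$, then $\Lambda(\mu,\gamma)\prec L_{D^*}(\gamma)$ for every closed curve $\gamma$. If $\gamma$ has at most one returning arc of winding greater than 2, then $\Lambda(\mu,\gamma)\asymp L_{D^*}(\gamma)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:candidates}, we may replace $\Lambda(\mu,\gamma)$ by $N_D(\gamma)$. For $\gamma=\alpha\in\p$, both sides then equal $1/W_\alpha$. So let $\gamma\notin\p$, and put $\lambda=L_{D^*}(\gamma)$.

The definition of $L_{D^*}$ gives
\[
 s_Q(\gamma)\leq\lambda s_Q,\qquad i(\gamma,\alpha)\leq\lambda\ell_\alpha,\qquad\sum_{\text{crossing }\alpha}|t-\tau_\alpha|\leq\lambda W_\alpha .
\]
For $n\geq1$ and $n'\geq0$, we have
\[
 n'\leq W_\alpha F^*_\sigma(n'),\qquad\min(n,n')\leq F_\sigma(n)F^*_\sigma(n').
\]
For $n'\geq1$, the second inequality holds because $F_\sigma(n)\geq F_\sigma(n')\min(1,n/n')$. For $n'<1$, both hold because $s_Q\leq W_\alpha$ and $s_Q\leq F_\sigma(n)$. Summing over the arcs of $\gamma$ gives $G^\gamma_\alpha(\tau_\alpha)\prec\lambda W_\alpha$ and $F^\gamma_\sigma(n)\prec\lambda F_\sigma(n)$. So $N_D(\gamma)\prec\lambda$.

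For the converse, we bound each part of $L_{D^*}(\gamma)$ by a multiple of $N=N_D(\gamma)$. First, $s^*_Qs_Q(\gamma)\leq N$. By Lemma \ref{lem:count}(1), this also controls the returning arcs of winding at most 2. The arcs crossing $\alpha$ contribute at most $i(\gamma,\alpha)/\ell_\alpha+G^\gamma_\alpha(\tau_\alpha)/W_\alpha\leq2N$. If the one remaining arc has winding $n$, then $n\leq F^\gamma_\sigma(n)\leq NF_\sigma(n)$ and $n\leq G^\gamma_\alpha(\tau_\alpha)\leq NW_\alpha$. So $F^*_\sigma(n)\leq N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}(1)]
For filling currents $\mu$ and $\nu$, put
\[
 \Theta(\mu,\nu)=\sup_{\gamma,\eta}\frac{i(\gamma,\eta)}{i(\mu,\gamma)\,i(\nu,\eta)}=\sup_\eta\frac{\Lambda(\mu,\eta)}{i(\nu,\eta)},
\]
where $\gamma,\eta$ are closed curves. We claim that
\begin{equation}\label{eq:theta}
 \Lambda(\nu,\mu^*)\asymp\Theta(\mu,\nu).
\end{equation}
The first part of Lemma \ref{lem:polar} gives $\Theta(\mu,\nu)\prec\Lambda(\nu,\mu^*)$. By Corollary \ref{cor:distance}(1), there is a test curve $\eta$ for $\nu$ with $\Lambda(\nu,\mu^*)\prec i(\mu^*,\eta)/i(\nu,\eta)$. By Lemmas \ref{lem:simple} and \ref{lem:wind}(1), the second part of Lemma \ref{lem:polar} applies to $\eta$, whatever the two pants decompositions are. So $i(\mu^*,\eta)\prec\Lambda(\mu,\eta)$, which proves the claim.

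If $\mu_1$ and $\mu_2$ both satisfy \eqref{eq:theta} in place of $\mu^*$, then taking $\nu=\mu_1$ and $\nu=\mu_2$ shows that $\mu_1\asymp\mu_2$. So, up to $\asymp$, the current $\mu^*$ does not depend on the choice of $D$. This gives $(f\mu)^*\asymp f(\mu^*)$ and $(t\mu)^*\asymp\mu^*/t$ for $t>0$. Since $D^{**}=D$, it also gives $\mu^{**}\asymp\mu$. Lastly, $\Theta$ is symmetric, so
\[
 \Lambda(\mu^*,\nu^*)\asymp\Theta(\nu,\mu^*)=\Theta(\mu^*,\nu)\asymp\Lambda(\nu,\mu^{**})\asymp\Lambda(\nu,\mu).\qedhere
\]
\end{proof}

\section{The Teichm\"uller metric as a fixed set}\label{sec:mirror}

The weights with $D=D^*$ are exactly those of the form
\[
 s_Q=1,\qquad W_\alpha\geq1,\qquad\ell_\alpha=1/W_\alpha,\qquad F_\sigma(n)=\max(\sqrt n,\,n/W_\alpha).
\]
We match these with Riemann surfaces.

A \textbf{short marking} of $X\in\T(S)$ consists of a pants decomposition $\p$, chosen greedily by hyperbolic length, and shortest transversals $\beta_\alpha$. We have $\Ext_X(\alpha)\asymp\ell_X(\alpha)\prec1$ by \cite{Mas}. By \cite[Proposition 3.1 and its proof]{LRT}, which builds on \cite{Min96}, $\Ext_X(\alpha)\Ext_X(\beta_\alpha)\asymp1$, and every simple closed curve $\gamma$ satisfies
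\begin{equation}\label{eq:ext}
 \Ext_X(\gamma)\asymp\sum_{\alpha\in\p}\big(i(\gamma,\alpha)^2\Ext_X(\beta_\alpha)+i(\gamma,\beta_\alpha)^2\Ext_X(\alpha)\big).
\end{equation}
We also use Kerckhoff's formula \cite{Ker}: $e^{2d_T(X,Y)}$ is the supremum of $\Ext_Y(\gamma)/\Ext_X(\gamma)$ over simple closed curves.

Let $D_X$ be the self-dual system on $\p$ in which $W_\alpha=\max(1,\Ext_X(\alpha)^{-1/2})$ and $\tau_\alpha$ is a twist of $\beta_\alpha$. Set $j(X)=\mu_{D_X}$, using $\beta_\alpha$ as the transversal in \eqref{eq:muD}. Let $\nu_X=\sum(W_\alpha\alpha+\ell_\alpha\beta_\alpha)$ be the first sum in \eqref{eq:muD}.

\begin{proof}[Proof of Theorem \ref{thm:dual}(2)]
The multicurve $\rho=j(X)-\nu_X$ does not cross $\p$. It has $s_Q(\rho)\prec1$ and $G^\rho_\alpha(t)\prec W_\alpha$. Suppose $\gamma$ has at most one self-intersection. Lemmas \ref{lem:count}(3) and \ref{lem:simple} give $i(\rho,\gamma)\prec\epsilon(\gamma)+\sum W_\alpha i(\gamma,\alpha)$. So
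\begin{equation}\label{eq:simplepart}
 i(\nu_X,\gamma)\leq i(j(X),\gamma)\prec i(\nu_X,\gamma)+\epsilon(\gamma).
\end{equation}
With \eqref{eq:ext}, this shows that $i(j(X),\gamma)^2\asymp\Ext_X(\gamma)$ for simple $\gamma$.

Put $\lambda=e^{d_T(X,Y)}$ and $\nu=j(Y)$. By Kerckhoff's formula, the supremum of $i(\nu,\gamma)/i(j(X),\gamma)$ over simple curves is $\asymp\lambda$. We claim that $\Lambda(j(X),\nu)\asymp\lambda$. By Lemma \ref{lem:candidates} and \eqref{eq:test}, it remains to show that $F^\nu_\sigma(k)\prec\lambda F_\sigma(k)$, working in the pants decomposition and weights of $X$. We bound the three terms of $F^\nu_\sigma(k)$ in turn.

Apply \eqref{eq:simplepart} for $Y$ to the curve $e_Q$, and then Lemma \ref{lem:simple} to the components of $\nu_Y$. As every $\ell_\alpha\leq1$, we get
\[
 s_Q(\nu)\prec1+i(\nu_Y,e_Q)\prec1+i(\nu_Y,\partial Q)\prec\lambda .
\]
Next, $k\,i(\nu,\alpha)\prec\lambda k\ell_\alpha\leq\lambda F_\sigma(k)$.

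The arcs of $\nu$ returning to $\sigma$ with winding at most 2 contribute $O(s_Q(\nu))$. By Lemma \ref{lem:wind}(1), there are others only if $\sigma$ is also a side for $Y$. Let primes refer to the weights $D_Y$. The other arcs then contribute at most
\[
 \sum_lw'_{\sigma,l}\min(k,l+1)\prec\min(F'_\sigma(k),W'_\alpha)\leq\sqrt k\leq F_\sigma(k).
\]
This proves the claim. By symmetry, $d_{Th}(j(X),j(Y))=2d_T(X,Y)+O(1)$.

Next, every self-dual $D$ has $\mu_D\asymp j(X)$ for some $X$. Indeed, give each $\alpha\in\p$ hyperbolic length $\epsilon_0/W_\alpha^2$, for a small fixed $\epsilon_0$. Then apply Dehn twists about $\p$ until the shortest transversals have twists $\tau_\alpha+O(1)$, and use Corollary \ref{cor:distance}(2).

Now let $\mu\asymp L_D$ be arbitrary. Taking the geometric means of $D$ and $D^*$ in all the weights except the twists gives a self-dual system $D_0$. By Corollary \ref{cor:distance}(2), $d_{Th}(\mu,\mu_{D_0})=\frac12d_{Th}(\mu,\mu^*)+O(1)$. On the other hand, $j(X)^*\asymp j(X)$. So part (1) and the triangle inequality give $d_{Th}(\mu,\mu^*)\leq2d_{Th}(\mu,j(X))+O(1)$ for every $X$.
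\end{proof}

\section{Quasi-isometries preserve the thick part}\label{sec:rigid}

Let $h(D)=\max_\alpha\log(W_\alpha/\ell_\alpha)$.

\begin{lem}\label{lem:depth}
If $\mu\asymp L_D$, then $\depth(\mu)\prec1+h(D)$.
\end{lem}

\begin{proof}
The dual graph of $\p$ is connected, and $\ell_\alpha\leq F_\sigma(n)/n\leq s_Q\leq W_\alpha$. So after rescaling, all of these quantities have logarithm $O(h(D))$. Let $D_1$ have the same twists as $D$, with $\ell_\alpha=s_Q=W_\alpha=1$ and $F_\sigma(n)=n$. By Corollary \ref{cor:distance}(2), $d_{Th}(\mu,\mu_{D_1})\prec1+h(D)$. The filling multicurve $\mu_{D_1}$ has integer weights and bounded self-intersection number. Such multicurves lie in finitely many mapping class group orbits, so they have bounded depth.
\end{proof}

\begin{lem}\label{lem:pack}
There are $\rho_0$ and $C$, depending only on $g$, so that the following holds for all integers $\rho\geq\rho_0$ and $N\geq1$. If $\mu\asymp L_D$ and $h(D)\geq2N\log\rho$, then there are $N$ points within distance $\log\rho+C$ of $\mu$ whose pairwise distances are at least $\log\rho-C$.
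\end{lem}

\begin{proof}
Choose $\alpha$ realizing $h(D)$ and a side $\sigma$ of it, and write $F=F_\sigma$. For $k\in\{\rho^2,\rho^4,\dots,\rho^{2N}\}$, put
\[
 \mu_k=\mu+\rho\,\frac{F(k)}{k}\,e_\sigma(k).
\]
Since $k\leq W_\alpha/\ell_\alpha$, Lemma \ref{lem:polar} and \eqref{eq:test} give $\Lambda(\mu,e_\sigma(k))\prec k/F(k)$. So $d_{Th}(\mu,\mu_k)\leq\log\rho+O(1)$.

For large $k$ and $n$, Lemmas \ref{lem:count}(2) and \ref{lem:wind} give $i(e_\sigma(k),e_\sigma(n))\asymp\min(k,n)$. Hence
\[
 i(\mu_k,e_\sigma(n))\asymp F(n)+\rho F(k)\min(1,n/k).
\]
Let $k<l$ be two of our indices, so $l\geq\rho^2k$. If $F(l)\geq\rho F(k)$, then
\[
 i(\mu_l,e_\sigma(l))\asymp\rho F(l),\qquad i(\mu_k,e_\sigma(l))\asymp F(l).
\]
Otherwise $\rho F(l)k/l\leq F(k)$, and
\[
 i(\mu_k,e_\sigma(k))\asymp\rho F(k),\qquad i(\mu_l,e_\sigma(k))\asymp F(k).
\]
As $i(\mu_k,\alpha)=i(\mu_l,\alpha)$, in both cases $d_{Th}(\mu_k,\mu_l)\geq\log\rho-O(1)$.
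\end{proof}

We use two theorems about $\Mod^\pm(S)$ with a word metric. First, the largest dimension of a quasi-isometrically embedded Euclidean space is $3g-3$ \cite{BM,Ham}. Second, every quasi-isometry is close to a left multiplication, with a bound depending only on $S$ and the quasi-isometry constants \cite[Theorem 1.1]{BKMM}.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $\phi:\PC_{fill}(S)\to\PC_{fill}(S')$ be a quasi-isometry with quasi-inverse $\psi$. In this proof, bounds may also depend on $S'$ and on the quasi-isometry constants. Choose $\rho$ so large that $\psi$ takes points at distance at least $\log\rho-C$ to points at distance at least 1.

Let $X$ be in the orbit of $X_0$, and let $\phi(X)\asymp L_D$. If $h(D)\geq2N\log\rho$, then applying $\psi$ to the points of Lemma \ref{lem:pack} gives $N$ points, at pairwise distance at least 1, in a ball of bounded radius about $X$. This ball is isometric to a compact ball about $X_0$. So $N$ is bounded independently of $X$. By Lemma \ref{lem:depth}, $\phi(X)$ has bounded depth. The same argument applies to $\psi$ and the orbit of the base point $X_0'\in\T(S')$.

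For $k\in\Mod^\pm(S)$, choose $\hat\phi(k)\in\Mod^\pm(S')$ so that $\hat\phi(k)X_0'$ is at bounded distance from $\phi(kX_0)$. Define $\hat\psi$ in the same way. Only finitely many mapping classes move a base point by a bounded amount. So $\hat\phi$ and $\hat\psi$ are Lipschitz for the word metrics, and they are coarse inverses. Thus $\hat\phi$ is a quasi-isometry, and the genera agree.

If $S=S'$, then $\hat\phi$ is uniformly close to left multiplication by some $f$. So $d_{Th}(\phi(X),fX)$ is bounded on the orbit of $X_0$. Comparing $\mu$ with a nearest point of the orbit gives the stated inequality.

If $f'$ also satisfies the inequality, then $f^{-1}f'$ moves the points of the orbit a bounded amount, so it has finitely many conjugates. It therefore commutes with a power of each Dehn twist. So it preserves orientation and fixes every simple closed curve, and hence is central \cite{FM}.
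\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
By Theorem \ref{thm:model}, $h(D)$ can be arbitrarily large. So by Lemma \ref{lem:pack}, it is enough to show that each ball $\mathcal B(X,R)\subset\T(S)$ is a union of boundedly many sets of diameter $O(1)$. The number of sets may depend on $R$, but not on $X$.

Choose $\p$ and $D$ for each $Y$ in the ball. Each $\alpha\in\p$ either belongs to a Bers pants decomposition of $Y$ or crosses one of its curves. As $\ell_\alpha\leq W_\alpha$, in both cases $\ell_Y(\alpha)\prec1$, and so $\ell_X(\alpha)\prec e^R$. The number of primitive closed geodesics of this length on $X$ is bounded in terms of $g$ and $R$ \cite[Section 6.6]{Bus}. So boundedly many $\p$ occur.

Fix one of them. By Corollary \ref{cor:distance}(2), the corresponding points $Y$ split into boundedly many classes, in each of which $\ell_\alpha$ and $W_\alpha$ vary by a factor of at most 2, and $\ell_\alpha|\tau_\alpha-\tau'_\alpha|\leq W_\alpha$. If the cuffs $a,b,ab$ have lengths $2x,2y,2z$ in $Y$, then
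\[
 \cosh\frac{\ell_Y(a^kb^{-1})}2=\cosh kx\cosh y+(\cosh z+\cosh x\cosh y)\frac{\sinh kx}{\sinh x}.
\]
As the cuff lengths are bounded, $F_\sigma(k)\asymp1+\log k+k\ell_\alpha$. So each class has diameter $O(1)$.
\end{proof}

\section{Quasi-isometries far from mapping classes}\label{sec:flex}

\begin{proof}[Proof of Theorem \ref{thm:flex}]
The involution $*$ is coarsely equivariant, so it moves the orbit of $X_0$ a bounded amount and lies in the kernel. Take $\ell_\alpha=s_Q=1$ and $F_\sigma(n)=n$ everywhere. Let $W_{\alpha_1}=e^T$ for one curve $\alpha_1$, and $W_\alpha=1$ for the others. Then $\mu=\mu_D$ gives comparable lengths to all curves of $\p$, while $\mu^*$ makes $\alpha_1$ shorter than the others by a factor $\asymp e^T$.

Central mapping classes fix all simple curves. So $d_{Th}(\mu^*,f\mu)\geq T-O(1)$ for central $f$, while $\depth(\mu)\prec1+T$. By Theorem \ref{thm:rigid}, the depth does tend to infinity with $T$, and no other $f$ can be at bounded distance from $*$. This proves the claims about $*$.

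Now fix $\p$ and a side $\sigma$, with its curve $\alpha$ and pair of pants $Q$. Let $u$ be an increasing bi-Lipschitz homeomorphism of $[0,1]$. From here on, bounds may depend on $u$. We first let $u$ act on the weights on $\p$.

Encode $F=F_\sigma$ by the path
\[
 \Gamma=\big\{\big(\log(F(n)/n),\ \log F(n)\big):n\geq1\big\}.
\]
It starts at $(\log s_Q,\log s_Q)$. Its first coordinate is nonincreasing, and its second is nondecreasing and unbounded. The first coordinate is at least $\log\ell_\alpha$, with equality wherever the second exceeds $\log W_\alpha$. Conversely, every such path encodes an admissible $F$. Since $\log F$ is a 1-Lipschitz function of $\log n$, the Hausdorff distance between two such paths is comparable to $\sup|\log F-\log F'|$.

Put
\[
 m(D)=\min\Big\{\log\frac{W_\alpha}{s_Q},\ \min_{\alpha'\in\p}\log\frac{W_{\alpha'}}{\ell_{\alpha'}}\Big\},\qquad J=[\log W_\alpha-m(D),\ \log W_\alpha].
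\]
Let $v:\R\to\R$ be the identity outside $J$, and be the affine conjugate of $u$ on $J$. Applying $v$ to the second coordinate of $\Gamma$ gives another path of the same kind. Let $uD$ be $D$ with $F_\sigma$ changed accordingly.

Since $J$ is unchanged, this is a group action, and it commutes with rescaling. The value $v(y)$ is a Lipschitz function of $(y,\log W_\alpha,m(D))$. So Corollary \ref{cor:distance}(2) gives two properties:
\begin{enumerate}
\item[(a)] If $\mu_D$ and $\mu_{D'}$ are at bounded distance, then so are $\mu_{uD}$ and $\mu_{uD'}$.
\item[(b)] $d_{Th}(\mu_D,\mu_{uD})\prec1+m(D)$.
\end{enumerate}

Next we extend this action to $\PC_{fill}(S)$. For a simple closed curve $\delta$, let
\[
 H_\delta(\mu)=\log\inf\{\,i(\mu,\gamma)/i(\mu,\delta):\ i(\gamma,\delta)>0\,\}.
\]
This function is 1-Lipschitz. Suppose $\mu\asymp L_{D'}$, for weights $D'$ on some $\p'$. If $\delta\in\p'$, then $H_\delta(\mu)=\log(W'_\delta/\ell'_\delta)+O(1)$. Otherwise $\delta$ crosses some $\alpha'\in\p'$, and $i(\mu,\alpha')\prec W'_{\alpha'}\prec i(\mu,\delta)$. In that case $H_\delta(\mu)\leq C_0$, for a constant $C_0$ depending only on $g$.

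Let $U$ be the set where $H_\delta>C_0$ for all $\delta\in\p$. For $\mu\in U$, the weights $D(\mu)$ given by Theorem \ref{thm:model} must lie on $\p$. Define $\phi_u(\mu)=\mu_{uD(\mu)}$ on $U$, and $\phi_u(\mu)=\mu$ elsewhere.

By (b), $\phi_u$ has bounded displacement wherever $\min_{\delta\in\p}H_\delta$ is bounded. This includes the orbit of $X_0$, and any bounded neighborhood of the complement of $U$. Together with (a), this shows that $\phi_u$ takes points at distance at most 1 to points at bounded distance. As $d_{Th}$ is geodesic, $\phi_u$ is coarsely Lipschitz.

If $\mu$ and $\phi_{u'}(\mu)$ both lie in $U$, then (a) shows that $\phi_u\phi_{u'}(\mu)$ is at bounded distance from $\phi_{uu'}(\mu)$. If $\mu\in U$ but $\phi_{u'}(\mu)\notin U$, then $m(D(\mu))$ is bounded, and (b) gives the same conclusion. If $\mu\notin U$, all three maps fix it. So $u\mapsto\phi_u$ is a homomorphism to the kernel.

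Lastly, suppose $u(\theta)\neq\theta$. Give every curve $\ell=1$ and $W=e^{2T}$, and every pair of pants $s=e^T$. Put $F(n)=\max(e^T,n)$ on the sides other than $\sigma$, and
\[
 F_\sigma(n)=\min\{\,ne^T,\ \max(e^{(1+\theta)T},n)\,\}.
\]
Then $m(D)=T$, and $\mu_D\in U$ for large $T$. The weights $uD$ have the same form, with $u(\theta)$ in place of $\theta$. The two functions $F_\sigma$ differ by a factor $e^{|u(\theta)-\theta|T}$ at $n=e^{\max(\theta,u(\theta))T}$, and they agree at $n=1$. So $\phi_u$ moves $\mu_D$ by at least $|u(\theta)-\theta|T$, minus a constant. On the other hand, $\depth(\mu_D)\prec1+T$, and this depth tends to infinity as before. This proves injectivity and the lower bound.
\end{proof}

\section{The length-minimizing projection}\label{sec:proj}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Let $X\in\T(S)$, let $\alpha$ be a simple closed curve, and let $\mu=X+t\alpha$. We claim that $Y=\pr(\mu)$ satisfies
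\begin{equation}\label{eq:graft}
 \ell_Y(\alpha)\leq14\,\ell_X(\alpha)/t .
\end{equation}
Let $Z$ be the Riemann surface obtained from $Y$ by inserting a flat cylinder of height 7 along $\alpha$. The cylinder has modulus $7/\ell_Y(\alpha)$, so the Schwarz lemma gives $\ell_Z(\alpha)\leq\frac\pi7\ell_Y(\alpha)\leq\frac12\ell_Y(\alpha)$.

The grafted metric dominates the hyperbolic metric of $Z$ \cite[Section 3]{McM}. Hence $\ell_Z(\gamma)\leq\ell_Y(\gamma)+7\,i(\alpha,\gamma)$ for all closed curves $\gamma$, and by continuity for all currents. Since $Y$ minimizes the length of $\mu$,
\[
 i(X,Y)+t\,\ell_Y(\alpha)\leq i(\mu,Z)\leq i(X,Y)+7\,\ell_X(\alpha)+\tfrac t2\,\ell_Y(\alpha).
\]
This proves \eqref{eq:graft}. It follows that $d_{Th}(X,\pr(\mu))\geq\log(t/14)$.

Now choose $X_n$ in which $\alpha$ has an embedded collar of radius $n^2$, and let $\mu_n=X_n+n\alpha$. Every closed curve has $\ell_{X_n}(\gamma)\geq2n^2\,i(\alpha,\gamma)$. So
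\[
 d_{Th}(\mu_n,X_n)\leq\log\Big(1+\frac1{2n}\Big),\qquad d_{Th}(X_n,\pr(\mu_n))\geq\log\frac n{14}.
\]
Finally, $\pr(X_n)=X_n$, and any point of $\T(S)$ nearest to $\mu_n$ is within $2d_{Th}(\mu_n,X_n)$ of $X_n$.
\end{proof}

\end{document}
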